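\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}
  {\hfill\rule{.5em}{1em}\mbox{}\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\asp}{\mathfrak{asp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On a Trace Identity for Extrinsic Symplectic Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

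\begin{abstract}
Let $\imath: M \to V$ be an extrinsic symplectic symmetric immersion of a symmetric space into a symplectic vector space. By a theorem of Schwachh\"ofer, $M$ then has a solvable transvection group.

We give a short proof of this theorem. The infinitesimal transvections generate a Lie algebra $\fg$ acting on $V$, and the trace form of the module $\fg \oplus V$ vanishes, so that Cartan's criterion applies. The same identity implies that the transvection group is even nilpotent.
\end{abstract}

\section{Introduction}

A submanifold of a Euclidean space is called {\em extrinsic symmetric} if it is preserved by the reflections in all of its affine normal spaces. These submanifolds were classified by D.~Ferus (\cite{Ferus}), and their pseudo-Riemannian counterparts are studied in \cite{Kath, KE}.

The symplectic version of this notion is due to Cahen, Gutt, Richard and Schwachh\"ofer (\cite{CGRS}), and Krantz and Schwachh\"ofer carried it over to immersions (\cite{KS}). Let $M$ be a connected symmetric space with symmetries $s_p$, let $(V, \Om)$ be a real symplectic vector space, and let $\imath: M \to V$ be an immersion such that $\Om$ is non-degenerate on each $T_p := d\imath(T_pM)$. The reflection in the affine normal space at $p$ is the affine symplectic map
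\[
S_p(w) := w - 2 \pi_p(w - \imath(p)),
\]
where $\pi_p: V \to T_p$ is the $\Om$-orthogonal projection. One calls $\imath$ an {\em extrinsic symplectic symmetric immersion} (e.s.s.i.) if
\[
S_p \circ \imath = \imath \circ s_p \quad \mbox{for all } p \in M.
\]
We do not need to assume that $\imath$ is injective. Our purpose is to give a simple proof of the following result of Schwachh\"ofer (\cite{Sch}).

\bigskip
\noindent
{\bf Main Theorem} {\em A symmetric space which admits an e.s.s.i.\ has a solvable transvection group.}
\bigskip

The proof in \cite{Sch}, which is the only earlier one known to us, is by contradiction. It uses Levi and weight decompositions to reduce to a graded Lie algebra with Levi factor $\fsl(2, \C)$, locates a submodule of dimension $3$ or $5$ in the radical, and excludes both possibilities by calculations in the $\fsl(2,\C)$-module $S^2(V)$.

We replace all of this by the calculation of one trace. The infinitesimal transvections generate a Lie algebra $\fg$ of affine vector fields on $V$. If $\Lambda(x)$ denotes the linear part of $x \in \fg$, then
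\begin{equation} \label{eq:main}
\tr_\fg(\ad_x \ad_y) + \tr_V(\Lambda(x) \Lambda(y)) = 0 \quad \mbox{for all } x, y \in \fg,
\end{equation}
and the theorem follows from Cartan's criterion for the representation $\ad \oplus \Lambda$. The geometric ingredients are all in \cite[section 1]{CGRS}: the algebra $\fg$, the fact that the shape operators are infinitesimally symplectic, the Gauss equation and its Ricci contraction. What we add is the observation that this contraction expresses the vanishing of a trace form. A related idea occurs in the pseudo-Riemannian theory, where Kim and Eschenburg (\cite{KE}) and Kath (\cite{Kath2}) obtain criteria for semi-simplicity from the mean curvature vector; see Remark~\ref{rem:metric}.

In section~\ref{sec:prelim} we state the classical facts which we use and, to be self-contained, construct $\fg$. Section~\ref{sec:solvable} contains the proofs of (\ref{eq:main}) and of the Main Theorem. Section~\ref{sec:nilpotent} is a supplement, in which we deduce from (\ref{eq:main}) that ``solvable'' can be improved to ``nilpotent''. To our knowledge, this has not been shown before.

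\section{Preliminaries} \label{sec:prelim}

\subsection{Transvection groups}

The {\em transvection group} $G$ of $M$ is generated by the products $s_p s_q$. It has index at most $2$ in the group generated by all $s_p$, so that for the Main Theorem it does not matter which of these two groups is meant. Fix $o \in M$. By the general theory of symmetric spaces (\cite[Ch.~II]{Loos}), $G$ is a connected Lie group, and its Lie algebra is isomorphic to the algebra of vector fields on $M$ generated by the {\em infinitesimal transvections}
\begin{equation} \label{eq:fields}
q \longmapsto \left. \frac d{dt} \right|_{t=0} s_{c(t)} s_o (q),
\end{equation}
where $c$ runs through the smooth curves in $M$ with $c(0) = o$. In particular, $G$ is solvable (nilpotent, respectively) if this algebra is.

\subsection{The extrinsic transvection algebra}

Let $\imath: M \to V$ be an e.s.s.i. After a translation we may assume that $\imath(o) = 0$. Then $V = V_1 \oplus V_2$ with $V_1 := T_o$ and $V_2 := V_1^\perp$, and $S_o$ is the linear map which equals $(-1)^i Id$ on $V_i$. We write the elements of the affine symplectic Lie algebra $\asp(V, \Om) \subset \End(V \oplus \R)$ as
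\[
x = \begin{pmatrix} \Lambda(x) & v(x) \\ 0 & 0 \end{pmatrix}, \qquad \Lambda(x) \in \fsp(V, \Om), \quad v(x) \in V.
\]
Thus, $\Lambda$ is a representation, and
\begin{equation} \label{eq:cocycle}
v([x, y]) = \Lambda(x) v(y) - \Lambda(y) v(x).
\end{equation}
We call $x$ {\em even} if $S_o x S_o = x$, i.e., if $\Lambda(x)$ preserves $V_1$ and $V_2$ and $v(x) \in V_2$. We call $x$ {\em odd} if $S_o x S_o = -x$, i.e., if $\Lambda(x)$ maps each of $V_1$, $V_2$ into the other and $v(x) \in V_1$.

\begin{prop}[cf.\ \cite{CGRS, KS}] \label{prop:algebra}
There is a subalgebra $\fg = \fk \oplus \fp \subset \asp(V, \Om)$, where $\fp$ consists of odd elements and $\fk = [\fp, \fp]$, such that the following hold.
\begin{enumerate}
\item $v(\fk) = 0$, and $v$ maps $\fp$ isomorphically onto $V_1$.
\item The Lie algebra of $G$ is a quotient of $\fg$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fa$ be the space of those $x \in \asp(V, \Om)$ for which the vector field $w \mapsto \Lambda(x) w + v(x)$ takes a value in $T_p$ at $\imath(p)$ for all $p \in M$. As $\imath$ is an immersion, such a field is $\imath$-related to a unique vector field $x_M$ on $M$. Hence $\fa$ is a subalgebra, and $x \mapsto -x_M$ is a homomorphism. Let $\fp$ be the space of odd elements of $\fa$, and let $\fk := [\fp, \fp]$. The elements of $\fk$ are even and lie in $\fa$. Thus $[\fk, \fp] \subset \fp$, so that $\fg := \fk \oplus \fp$ is a subalgebra, and $v(\fk) \subset V_2 \cap T_o = 0$.

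For a curve $c$ with $c(0) = o$, let $x := \frac d{dt}|_{t=0}\, S_{c(t)} S_o$. This element is odd, since conjugation by $S_o$ inverts $S_{c(t)} S_o$. Differentiating $S_{c(t)} S_o \circ \imath = \imath \circ s_{c(t)} s_o$ shows that $x \in \fp$ and that $x_M$ is the field (\ref{eq:fields}). Differentiating $S_{c(t)} S_o(0) = 2 \pi_{c(t)} (\imath(c(t)))$ gives $v(x) = 2\, d\imath(\dot c(0))$. Therefore, $v(\fp) = V_1$.

The injectivity of $v|_\fp$ is a special case of the following implication for $y \in \asp(V, \Om)$:
\begin{equation} \label{eq:rigid}
y \mbox{ odd}, \quad v(y) = 0, \quad [y, \fp] \subset \fk \quad \Longrightarrow \quad y = 0.
\end{equation}
Indeed, for such $y$ we have $\Lambda(y) V_1 = v([y, \fp]) = 0$ by (\ref{eq:cocycle}). Since $\Lambda(y) \in \fsp(V, \Om)$, it follows that $\Lambda(y) V_2 \subset V_1 \cap V_1^\perp = 0$ as well.

Thus, every element of $\fp$ arises from a curve $c$ as above. Since $\fp$ generates $\fg$, the image of $\fg$ under $x \mapsto -x_M$ is the algebra generated by the fields (\ref{eq:fields}).
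\end{proof}

\subsection{Trace forms}

The {\em trace form} of a finite dimensional real representation $\rho: \fg \to \End(U)$ is the symmetric bilinear form $\beta(x, y) := \tr(\rho(x) \rho(y))$. It satisfies $\beta(x, [y, z]) = \beta([x, y], z)$. We use {\em Cartan's criterion} in the following form (\cite[Ch.~I, \S 5.4]{Bourbaki}): {\em if $\beta = 0$, then $\rho(\fg)$ is solvable.}

We also note that if $U = U_1 \oplus U_2$ and $A \in \End(U)$ maps each summand into the other, then
\begin{equation} \label{eq:blocks}
\tr A = 0 \quad \mbox{and} \quad \tr (A^2) = 2 \tr (A^2|_{U_1}).
\end{equation}
Namely, if $P$ and $Q$ are the off-diagonal blocks of $A$, then $A^2$ has the diagonal blocks $PQ$ and $QP$, whose traces agree.

\section{Solvability} \label{sec:solvable}

Let $\fg = \fk \oplus \fp$ be as in Proposition~\ref{prop:algebra}, and consider the representation $\rho := \ad \oplus \Lambda$ on
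\[
\fg \oplus V = U_1 \oplus U_2, \quad \mbox{where } U_1 := \fp \oplus V_1 \mbox{ and } U_2 := \fk \oplus V_2.
\]
Then $\rho(\fk)$ preserves $U_1$ and $U_2$, whereas $\rho(\fp)$ maps each of them into the other.

\begin{prop} \label{prop:trace}
The trace form $\beta$ of $\rho$ vanishes, i.e., (\ref{eq:main}) holds.
\end{prop}

\begin{proof}
As $v([\fp, \fp]) = 0$, we get from (\ref{eq:cocycle})
\begin{equation} \label{eq:symmetric}
\Lambda(y) v(z) = \Lambda(z) v(y) \quad \mbox{for all } y, z \in \fp.
\end{equation}
Fix $x \in \fp$, let $\xi := \Lambda(x) v(x) \in V_2$, and define $C \in \End(V_1)$ by $C v(y) := \Lambda(y) \xi$ for $y \in \fp$. By (\ref{eq:symmetric}), the expression
\[
\Om(C v(y), v(z)) = - \Om(\xi, \Lambda(y) v(z))
\]
is symmetric in $y, z \in \fp$. Hence $C \in \fsp(V_1, \Om)$, and so $\tr C = 0$. Next, for $y \in \fp$ we have by (\ref{eq:cocycle}) and (\ref{eq:symmetric})
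\begin{equation} \label{eq:gauss}
v([x, [x, y]]) = - [\Lambda(x), \Lambda(y)]\, v(x) = C v(y) - \Lambda(x)^2 v(y).
\end{equation}
Since $v: \fp \to V_1$ is an isomorphism, we may take traces in (\ref{eq:gauss}), and (\ref{eq:blocks}) yields
\[
\tfrac12 \beta(x, x) = \tr(\ad_x^2|_\fp) + \tr(\Lambda(x)^2|_{V_1}) = \tr C = 0.
\]
By polarization, $\beta(\fp, \fp) = 0$. The first part of (\ref{eq:blocks}) gives $\beta(\fk, \fp) = 0$. Finally, $\beta(\fk, \fk) = 0$, because $\fk = [\fp, \fp]$ and $\beta(k, [y, z]) = \beta([k, y], z) = 0$ for $k \in \fk$ and $y, z \in \fp$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition~\ref{prop:trace} and Cartan's criterion, $\rho(\fg)$ is solvable. The kernel of $\rho$ lies in the center of $\fg$, so that $\fg$ is solvable. Hence so is its quotient, the Lie algebra of the connected group $G$.
\end{proof}

\begin{rem} \label{rem:metric} {\em
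In geometric terms, $\alpha(v(y), v(z)) := \Lambda(y) v(z)$ is the second fundamental form at $o$, the map $C$ is the shape operator of $\xi$, and (\ref{eq:gauss}) is the Gauss equation (\cite{CGRS}). In a pseudo-Euclidean space, the same calculation gives $\frac12 \beta(x, x) = \tr C = - (\dim M) \langle h, \xi \rangle$, where $h$ is the mean curvature vector. The symplectic case is special because the contraction of the symmetric form $\alpha$ with the skew form $\Om$ is zero.}
\end{rem}

\section{Nilpotency} \label{sec:nilpotent}

The identity (\ref{eq:main}) contains more than solvability. To see this, we borrow from the classical proof of Cartan's criterion the device of passing from an endomorphism to one with the conjugate eigenvalues, which is an instance of Chevalley's replicas.

\begin{thm}
The algebra $\fg$ consists of nilpotent matrices. In particular, a symmetric space which admits an e.s.s.i.\ has a nilpotent transvection group.
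\end{thm}

\begin{proof}
Let $x \in \fp$, and decompose $W := (V \oplus \R) \otimes \C$ into the generalized eigenspaces $W_\la$ of $x$. Define $y \in \End(W)$ by $y|_{W_\la} := \bar \la\, Id$. We claim that $y \in \fp$.

By the Chinese remainder theorem, $y = f(x)$ for some complex polynomial $f$. Complex conjugation maps $W_\la$ to $W_{\bar \la}$, so that $y$ is real, and we may replace $f$ by its real part. Likewise, $S_o$ maps $W_\la$ to $W_{-\la}$, so that $-y = S_o y S_o = f(-x)$, and we may replace $f$ by its odd part. Odd powers of $\Lambda(x)$ lie in $\fsp(V, \Om)$, and therefore $y$ is an odd element of $\asp(V, \Om)$.

On the summand $\Hom(W_\mu, W_\la)$ of $\End(W)$, the only eigenvalue of $\ad_x$ is $\la - \mu$, and $\ad_y$ is the scalar $\bar \la - \bar \mu$. Hence $\ad_y$ acts as $\bar \nu$ on the generalized $\nu$-eigenspace of $\ad_x$. The $\ad_x$-invariant subspace $\fg \otimes \C$ is the sum of its intersections with these eigenspaces, so that it is $\ad_y$-invariant. As $y$ is real and odd, this gives $[y, \fp] \subset \fk$. Choosing $y' \in \fp$ with $v(y') = v(y)$ and applying (\ref{eq:rigid}) to $y - y'$, we obtain $y = y' \in \fp$ as claimed.

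Since $\tr_V(\Lambda(x) \Lambda(y)) = \tr_W(xy)$, equation (\ref{eq:main}) now reads
\[
\sum_\nu |\nu|^2 + \sum_\la |\la|^2 = 0,
\]
where $\nu$ and $\la$ run through the eigenvalues of $\ad_x$ on $\fg \otimes \C$ and of $x$ on $W$, counted with multiplicity. Thus, every $x \in \fp$ is nilpotent.

As $\fg$ is solvable, Lie's theorem provides a basis of $W$ in which $\fg$ is upper triangular. The elements of $\fp$ are then strictly upper triangular, and since they generate $\fg$, so are all elements of $\fg$. Hence $\fg$ is nilpotent, and by Proposition~\ref{prop:algebra} so is $G$.
\end{proof}

\end{document}
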